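\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Perm}{\mathsf{P}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\dbl}[2]{\{\!\!\{#1,#2\}\!\!\}}
\newcommand{\tri}[3]{\Vert #1,#2,#3\Vert}

\title{The Jacobi identity in representation algebras\\ of Hopf algebras}
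\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massuyeau and Turaev derive a bracket in the representation algebra $A_B$ from a Fox pairing in a cocommutative Hopf algebra $A$ and a balanced biderivation in a commutative Hopf algebra $B$. They prove the Jacobi identity when the pairing is Gerstenhaber and the biderivation comes from a trace-like element. We prove it for all balanced biderivations, graded or not, over any commutative ring, and we determine to what extent the converse holds. We also answer in the negative their question on non-reducible double brackets, and we characterize the trace-like elements for which the answer is positive.
\end{abstract}

\section{Introduction}

Let $A$ be a cocommutative graded Hopf algebra and let $B$ be the coordinate algebra of a group scheme $\G$. The representations of $A$ in $\G$ form an affine scheme, whose coordinate algebra is denoted by $A_B$. Massuyeau and Turaev \cite{MT} construct a bracket in $A_B$ from an antisymmetric Fox pairing $\rho$ in $A$ and a balanced biderivation $\bullet$ in $B$; the latter is an invariant symmetric $2$-tensor on the Lie algebra of $\G$. Their main theorem \cite[Theorem 9.1]{MT} gives the Jacobi identity under three assumptions: $\rho$ is Gerstenhaber, $B$ is ungraded, and $\bullet$ is the inverse of the Hessian of a class function $t\in B$, called a trace-like element.

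Our first aim is to remove the last two assumptions. We show that the Jacobiator is a contraction of two tensors, one depending only on $\rho$ and the other, the Cartan tensor $\phi$, only on $\bullet$. It follows that a Gerstenhaber Fox pairing of degree $n$ and \emph{any} balanced biderivation of degree $m$, in any commutative graded Hopf algebra, give a Gerstenhaber bracket of degree $n+m$ (Theorem~\ref{main}). No finiteness, flatness or nondegeneracy is needed. The quasi-Poisson theorem of \cite{MT} extends to all balanced biderivations as well.

We then examine the remaining assumption. A given $\bullet$ yields the Jacobi identity for all $\rho$ if and only if $\phi=0$. Over a field, a given $\rho$ yields it for all ungraded $(B,\bullet)$ if and only if it does so for the general linear groups, and this happens if and only if $\rho$ is Gerstenhaber modulo the elements killed by all matrix representations (Theorem~\ref{converse}). An example shows that the last qualification cannot be dropped.

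Fox pairings correspond to those double brackets in $A$ which are called reducible. A trace-like element turns every double bracket into a bracket in $A_B$, and it is asked in \cite[Appendix B.2]{MT} whether the main theorem holds without reducibility. It does not: there is a counterexample for $\SL_2$ and the free algebra on two generators. We prove the Jacobi identity under a condition weaker than reducibility, and we find exactly the pairs $(B,t)$ for which no condition is needed (Theorems~\ref{adapted} and~\ref{classification}). Among connected reductive groups in characteristic zero, only groups with an isogeny onto a product of general linear groups occur.

The subject goes back to Van den Bergh \cite{VdB}, who treated $\GL_N$; Turaev \cite{Tu} replaced matrix algebras by symmetric Frobenius algebras. Orthogonal and symplectic groups were treated, for algebras with involution, by Olshanski and Safonkin \cite{OS} and by Arthamonov and Fairon \cite{AF}. The latter authors raise the problem of merging their approach with that of \cite{MT}. Theorem~\ref{adapted} is a common statement for Hopf algebras in the Poisson case; it does not cover their general algebras and quivers. For completed free Lie algebras, Naef \cite{Na} obtains Poisson structures for all quadratic Lie algebras and shows that the $\mathfrak{sl}_N$ detect all identities. For surface groups, the quasi-Poisson structure of \cite{AKsM} is known for degenerate tensors \cite{LS}, and odd pairings are studied in \cite{ANPS}. Our computations use the tensor notation of $r$-matrix theory, as in \cite{FR}, and the infinitesimal braid relations, as in \cite{Dr}.

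Section~\ref{prelim} sets up the notation and Section~\ref{brackets} constructs the brackets. The main theorem is proved in Section~\ref{jacobi}, its converses in Section~\ref{converses}, and double brackets are discussed in Section~\ref{double}.

The ground ring $\kk$ is an arbitrary commutative ring unless stated otherwise. The letter $A$ always stands for a cocommutative graded Hopf algebra and $B$ for a commutative graded Hopf algebra.

\section{Preliminaries}\label{prelim}

We recall the definitions of \cite{MT}, allowing $B$ to be graded, and we introduce a notation free of signs.

\subsection{Representation algebras and brackets}

Gradings are by $\mathbb Z$, and commutativity is meant in the graded sense. We write $|x|$ for the degree, $|x|_n=|x|+n$, and $\Delta(x)=x'\otimes x''$. Counits are denoted by $\varepsilon$ and antipodes by $s$; the antipodes of $A$ and $B$ are involutions. The \emph{representation algebra} $R=A_B$ is the commutative graded algebra generated by symbols $x_b$ of degree $|x|+|b|$, bilinear in $x\in A$ and $b\in B$, subject to
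\begin{equation}\label{relations}
\begin{aligned}
(xy)_b&=(-1)^{|y||b'|}x_{b'}\,y_{b''}, & (1_A)_b&=\varepsilon(b),\\
x_{bc}&=(-1)^{|x''||b|}x'_b\,x''_c, & x_{1_B}&=\varepsilon(x).
\end{aligned}
\end{equation}
By a \emph{bracket of degree $d$} in $R$ we mean a bilinear map of degree $d$ such that
$$
\{f,gh\}=\{f,g\}h+(-1)^{|f|_d|g|}g\{f,h\},\qquad \{g,f\}=-(-1)^{|f|_d|g|_d}\{f,g\}.
$$
It is \emph{Gerstenhaber} if the Jacobiator
$$
\Jac(f,g,h)=\{\{f,g\},h\}+(-1)^{|f|_d|gh|}\{\{g,h\},f\}+(-1)^{|h|_d|fg|}\{\{h,f\},g\}
$$
vanishes. The Jacobiator is a graded derivation in each variable, so it suffices to check this on generators.

\subsection{Double brackets and Fox pairings}

A \emph{double bracket of degree $n$} is a linear map $\dbl{-}{-}:A^{\otimes2}\to A^{\otimes2}$ of degree $n$ such that
\begin{align*}
\dbl{x}{yz}&=\dbl{x}{y}(1\otimes z)+(-1)^{|x|_n|y|}(y\otimes1)\dbl{x}{z},\\
\dbl{y}{x}&=-(-1)^{|x|_n|y|_n}\dbl{x}{y}^\circ,
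\end{align*}
where $\circ$ is the graded flip. Let $\digamma=(\id\otimes\dbl{-}{-})(\dbl{-}{-}\otimes\id)$, no signs being inserted, and let $\Perm(a\otimes b\otimes c)=(-1)^{|ab||c|}c\otimes a\otimes b$. The \emph{tritensor map} is
$$
\tri{x}{y}{z}=\digamma(x,y,z)+(-1)^{|x|_n|yz|}\Perm\digamma(y,z,x)+(-1)^{|z|_n|xy|}\Perm^2\digamma(z,x,y).
$$
The double bracket is \emph{Gerstenhaber} if this map is zero. By antisymmetry, reversing the order of the three inputs and of the three outputs turns the tritensor map into the triple bracket of \cite{VdB}, up to signs. So this is the usual condition.

A \emph{Fox pairing of degree $n$} is a bilinear map $\rho:A\times A\to A$ of degree $n$ with
$$
\rho(x,yz)=\rho(x,y)z+\varepsilon(y)\rho(x,z),\qquad \rho(xy,z)=\rho(x,z)\varepsilon(y)+x\rho(y,z).
$$
All our Fox pairings are \emph{antisymmetric}: $\rho(x,y)=-(-1)^{|x|_n|y|_n}s\rho(s(y),s(x))$. Such a $\rho$ defines a double bracket
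\begin{equation}\label{foxdouble}
\dbl{x}{y}=(-1)^{|y'||x|_n+|x'||\rho(x'',y'')'|}\;y's\big(\rho(x'',y'')'\big)x'\otimes\rho(x'',y'')''.
\end{equation}
The double brackets of this form are the \emph{reducible} ones. Substituting \eqref{foxdouble} in $\digamma$ gives exactly the map so denoted in \cite[Section 9.1]{MT}. As there, $\rho$ is called \emph{Gerstenhaber} if its tritensor map is zero.

\subsection{Balanced biderivations}

A \emph{balanced biderivation of degree $m$} is a bilinear form $\bullet:B\times B\to\kk$, vanishing on $(b,c)$ unless $|b|+|c|+m=0$, such that
\begin{gather}
\label{bider}(bc)\bullet e=\varepsilon(b)\,c\bullet e+\varepsilon(c)\,b\bullet e,\qquad c\bullet b=(-1)^{|b|_m|c|_m}\,b\bullet c,\\
\label{invariance}(-1)^{|b''||c'|_m}(b'\bullet c')\,b''c''=(-1)^{|b''|_m|c'|}(b''\bullet c'')\,b'c'.
\end{gather}
The last formula expresses invariance under conjugation. For ungraded $B$ and $m=0$, this is the notion of \cite{MT}; see Section~5.3 there.

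\subsection{Reduction to degree zero}\label{reduction}

Fix $n,m\in\mathbb Z$ and set $d=n+m$, $\nu=(-1)^n$, $\delta=(-1)^m$. Let $\Lambda$ be the commutative graded algebra generated by $\lambda,\tilde\lambda$ of degree $-n$ and $\mu,\tilde\mu$ of degree $-m$, all of square zero. We extend scalars to $\Lambda$. A bilinear map $\beta$ of degree $k$ and an element $\theta\in\Lambda$ of degree $-k$ give a $\Lambda$-bilinear map of degree zero,
$$
\beta_\theta(x,y)=(-1)^{k|x|}\,\theta\,\beta(x,y).
$$
We take $\theta=\lambda$ for Fox pairings and double brackets, $\theta=\mu$ for $\bullet$, and $\theta=\lambda\mu$ for brackets of degree $d$. The new maps keep the old names, except that $\bullet_\mu$ is denoted by $r$. A tilde indicates that $\tilde\lambda,\tilde\mu$ are used instead of $\lambda,\mu$. The following rules come from substitution in the definitions.
\begin{itemize}
\item[(R1)] The new maps satisfy the identities above in their degree zero form, except that the symmetry or antisymmetry axiom acquires the factor $(-1)^k$.
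\item[(R2)] Exchanging $\lambda$ and $\tilde\lambda$ in a formula linear in both multiplies it by $\nu$. For $\mu$ and $\tilde\mu$, the factor is $\delta$.
\item[(R3)] The new $\{\{f,g\},h\}^\sim$ is $(-1)^{d|g|}\tilde\theta\theta$ times the old $\{\{f,g\},h\}$. Hence its cyclic sum, taken with the ordinary Koszul signs, is $(-1)^{d|g|}\tilde\theta\theta\Jac(f,g,h)$. The same holds for $\digamma$ and the tritensor map, with $n$ in place of $d$, if the double bracket applied last carries the tilde.
\end{itemize}
From now on, $\Jac$ and $\tri{-}{-}{-}$ denote these new cyclic sums. Nothing is lost, since $\pm\tilde\theta\theta$ belongs to a basis of $\Lambda$. When $n=0$ we simply replace $\lambda,\tilde\lambda$ by $1$, and likewise for $m=0$. Thus the tildes may be ignored when $n=m=0$.

\subsection{Points and tensor notation}

In this subsection, all maps are $\Lambda$-linear of degree zero. Let $D$ be a tensor power of the coalgebra $A$. An \emph{expression} with values in a graded module $M$ is a map $D\to M$. Multilinear maps are applied to expressions by convolution: $\beta(a,b)=\beta\circ(a\otimes b)\circ\Delta_D$. As $D$ is cocommutative, an identity written with Koszul signs holds for expressions without any signs.

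A \emph{point} is a coalgebra map $x:D\to A$. Points satisfy $\Delta(x)=x\otimes x$ and $\varepsilon(x)=1$, and they form a group with $x^{-1}=s(x)$. The $k$ projections $A^{\otimes k}\to A$ are points. Therefore a formula in $k$ arbitrary points defines, or compares, linear maps on $A^{\otimes k}$. An expression $\Phi(g)$ involving one more point $g$ is a map $D\otimes A\to M$, and for an $A$-valued expression $a$ we set
$$
\Phi(g)\big|_{g\leftarrow a}=\Phi\circ(\id\otimes a)\circ\Delta_D .
$$
Tensors are substituted for several points in the same way. For a group algebra, one may read points as group elements and substitution as extension by linearity.

For a finite set $I$ of indices, let $\HH_I$ be the convolution algebra of maps $D\otimes B^{\otimes I}\to R$. The counit of $B$ gives inclusions $\HH_I\subset\HH_J$ for $I\subset J$, and elements with disjoint sets of indices commute. Subscripts show which copies of $B$ are used, and $(ij)$ means precomposition with the product of the $i$-th and $j$-th copies. We say that $X$ is a \emph{derivation} in its index $1$ if $X_{(1j)}=X_1+X_j$ for a new index $j$. A point $x$ gives $x_1\in\HH_1$, namely $w\otimes b\mapsto x(w)_b$, and the relations on the left of \eqref{relations} read
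$$
(xy)_1=x_1y_1,\qquad x_{(12)}=x_1x_2 .
$$
A bracket in $R$ gives $\{X,Y\}\in\HH_{I\sqcup J}$ for $X\in\HH_I$ and $Y\in\HH_J$, and this operation obeys the Leibniz rule in $X$ and in $Y$.

The form $r$ is an element $r_{12}\in\HH_{12}$. By \eqref{bider}, it is a derivation in each index and $r_{21}=\delta r_{12}$. By \eqref{invariance}, it commutes with every element depending on the indices $1,2$ through $(12)$. In particular, for any point $g$,
\begin{equation}\label{braid}
[r_{12},g_1g_2]=0,\qquad [r_{12},\tilde r_{13}+\tilde r_{23}]=0 .
\end{equation}

\section{Brackets in tensor notation}\label{brackets}

We give a construction which covers both Fox pairings and double brackets.

\subsection{A general lemma}

Below, $\cyc$ is the sum over the cyclic permutations of the pairs $(x,1)$, $(y,2)$, $(z,3)$.

\begin{lemma}\label{general}
Let $\Omega_{12}(x,y)\in\HH_{12}$ be given by $\lambda\mu$ times a $\kk$-linear map $A^{\otimes2}\otimes B^{\otimes2}\to R$ of degree $d$. Assume that for all points $x,w,y$,
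\begin{itemize}
\item[\rm(a)] $\Omega_{12}(x,y)$ is a derivation in the index $1$;
\item[\rm(b)] $\Omega_{12}(xw,y)=\Omega_{12}(x,y)+x_1\Omega_{12}(w,y)x_1^{-1}$;
\item[\rm(c)] $\Omega_{21}(y,x)=-\nu\delta\,\Omega_{12}(x,y)$.
\end{itemize}
Then $R$ has a unique bracket of degree $d$ with $\{x_1,y_2\}=\Omega_{12}(x,y)\,x_1y_2$, and
\begin{equation}\label{generalJac}
\Jac(x_1,y_2,z_3)=\cyc\Big(\{\Omega_{12}(x,y),z_3\}^\sim z_3^{-1}+\big[\Omega_{12}(x,y),\tilde\Omega_{23}(y,z)\big]\Big)x_1y_2z_3 .
\end{equation}
\end{lemma}

\begin{proof}
The formula defines an $R$-valued biderivation on the free commutative graded algebra on $A\otimes B$, and (c) is its antisymmetry. By (b) and (a),
\begin{align*}
\{(xw)_1,y_2\}&=\{x_1,y_2\}w_1+x_1\{w_1,y_2\},\\
\{x_{(13)},y_2\}&=\{x_1,y_2\}x_3+x_1\{x_3,y_2\}.
\end{align*}
Moreover $\Omega(1,y)=0$ by (b), and $\Omega(x,y)$ vanishes on $1_B\otimes B$ by (a). So the relations \eqref{relations} are annihilated, and the biderivation descends to $R$. Its coefficient of $\lambda\mu$ gives the required bracket over $\kk$.

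Set $P=\Omega_{12}(x,y)$, $Q=\Omega_{23}(y,z)$, $S=\Omega_{31}(z,x)$. By the Leibniz rule, (c) and (R2),
\begin{align*}
\{\{x_1,y_2\},z_3\}^\sim&=\{P,z_3\}^\sim x_1y_2+P\big(\tilde Q-\nu\delta\tilde S\big)x_1y_2z_3\\
&=\big(\{P,z_3\}^\sim z_3^{-1}+P\tilde Q-\tilde PS\big)x_1y_2z_3 .
\end{align*}
The cyclic sum of $P\tilde Q-\tilde PS$ is $[P,\tilde Q]+[Q,\tilde S]+[S,\tilde P]$.
\end{proof}

\subsection{The bracket of a Fox pairing}

For a Fox pairing $\rho$, set $\sigma(x,y)=\rho(x,y)y^{-1}$. The Fox rules give $\rho(y^{-1},x^{-1})=y^{-1}\rho(y,x)x^{-1}$. Hence the axioms of $\rho$ are equivalent to
\begin{equation}\label{sigma}
\sigma(xw,y)=\sigma(x,y)+x\,\sigma(w,y),\qquad \sigma(y,x)=-\nu\,s\big(\sigma(x,y)\big),
\end{equation}
and \eqref{foxdouble} becomes
\begin{equation}\label{foxdouble2}
\dbl{x}{y}=(g^{-1}x\otimes gy)\big|_{g\leftarrow\sigma(x,y)} .
\end{equation}
For a point $g$, set $r_{12}^g=g_1r_{12}g_1^{-1}$; by \eqref{braid}, this also equals $g_2^{-1}r_{12}g_2$. For an expression $a$, set $r_{12}^a=r^g_{12}|_{g\leftarrow a}$.

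\begin{theor}\label{existence}
A Fox pairing $\rho$ of degree $n$ and a balanced biderivation of degree $m$ determine a unique bracket of degree $n+m$ in $A_B$ such that
\begin{equation}\label{bracket}
\{x_1,y_2\}=y_2\,r_{12}^{\rho(x,y)}x_1=r_{12}^{\sigma(x,y)}x_1y_2 .
\end{equation}
\end{theor}

\begin{proof}
The two formulas agree because $y_2r^g_{12}y_2^{-1}=r_{12}^{gy^{-1}}$. We apply Lemma~\ref{general} to $\Omega_{12}(x,y)=r_{12}^{\sigma(x,y)}$. Condition (a) follows from $g_1g_3(r_{12}+r_{32})(g_1g_3)^{-1}=r^g_{12}+r^g_{32}$. Conditions (b) and (c) follow from \eqref{sigma} and the equality $r_{21}^{g^{-1}}=\delta r_{12}^g$.
\end{proof}

For ungraded $B$, the first formula in \eqref{bracket} expands to
$$
\{x_b,y_c\}=(-1)^{|x''||y'|_n}(c''\bullet b^{(2)})\,\rho(x',y')_{s(b^{(3)})b^{(1)}}\,x''_{b^{(4)}}\,y''_{c'},
$$
so that we recover the bracket of \cite[Theorem 6.1]{MT}.

\section{The Jacobi identity}\label{jacobi}

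We attach a tensor to each of $\bullet$ and $\rho$, and we express the Jacobiator through them.

\subsection{The Cartan tensor}

The \emph{Cartan tensor} of $\bullet$ is $\phi=[r_{12},\tilde r_{23}]$. For ungraded $B$, it is the trilinear form
$$
\phi(b,c,e)=(b\bullet c')(c''\bullet e)-(b\bullet c'')(c'\bullet e).
$$
By \eqref{braid} and (R2),
\begin{equation}\label{cartan}
\phi=[\tilde r_{13},r_{12}]=\delta[\tilde r_{31},r_{12}]=[r_{31},\tilde r_{12}].
\end{equation}
Thus $\phi$ is invariant under cyclic permutations. It is a derivation in the index $1$, hence in each index, and it commutes with $g_1g_2g_3$ for every point $g$.

Let $\TT$ be the quotient of $A^{\otimes3}$ by the right diagonal action of $A$. We write $[a,b,c]$ for the class of $a\otimes b\otimes c$, so that $[ag,bg,cg]=[a,b,c]$ for points. The formula
$$
\phi^{[a,b,c]}=(a_1b_2c_3)\,\phi\,(a_1b_2c_3)^{-1}
$$
defines $\phi^\tau\in\HH_{123}$, by substitution, for every $\TT$-valued expression $\tau$. The map $\tau\mapsto\phi^\tau$ is linear and commutes with cyclic permutations.

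\subsection{The reduced tritensor}

Define linear maps $\iota:\TT\to A^{\otimes3}$ and $\kappa:A^{\otimes3}\to\TT$ on points by
$$
\iota[a,b,c]=ba^{-1}\otimes cb^{-1}\otimes ac^{-1},\qquad \kappa(a\otimes b\otimes c)=[1,a,c^{-1}].
$$
Then $\kappa\iota=\id$, and $\iota$ commutes with cyclic permutations. For a Fox pairing $\rho$, set
$$
\tau_0(x,y,z)=\Big([1,g^{-1},h^{-1}]\big|_{h\leftarrow\tilde\sigma(gy,z)}\Big)\Big|_{g\leftarrow\sigma(x,y)},
$$
and define the \emph{reduced tritensor} by
$$
\tau(x,y,z)=\tau_0(x,y,z)+\Perm\tau_0(y,z,x)+\Perm^2\tau_0(z,x,y).
$$

\begin{lemma}\label{reduced}
We have $\tri{x}{y}{z}=\iota\big(\tau(x,y,z)\big)(x\otimes y\otimes z)$. In particular, $\rho$ is Gerstenhaber if and only if $\tau=0$.
\end{lemma}

\begin{proof}
Applying \eqref{foxdouble2} twice, we get $\digamma(x,y,z)=g^{-1}x\otimes h^{-1}gy\otimes hz$ with the same substitutions as in $\tau_0$. Since $g^{-1}\otimes h^{-1}g\otimes h=\iota[1,g^{-1},h^{-1}]$, it remains to take the cyclic sum.
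\end{proof}

\subsection{The main theorem}

\begin{theor}\label{main}
Let $\rho$ be an antisymmetric Fox pairing of degree $n$ in a cocommutative graded Hopf algebra $A$, and let $\bullet$ be a balanced biderivation of degree $m$ in a commutative graded Hopf algebra $B$. The bracket of Theorem~\ref{existence} satisfies
\begin{equation}\label{mainformula}
\Jac(x_1,y_2,z_3)=\phi^{\tau(x,y,z)}\,x_1y_2z_3 .
\end{equation}
Consequently, if $\rho$ is Gerstenhaber, then this is a Gerstenhaber bracket of degree $n+m$.
\end{theor}

\begin{proof}
Let $g$ be a point and $X=\tilde r_{13}^{\tilde\sigma(g,z)}$. We have $\{g_1,z_3\}^\sim=Xg_1z_3$, and therefore $\{g_1^{-1},z_3\}^\sim=-g_1^{-1}Xz_3$. As $r$ takes scalar values,
$$
\{r^g_{12},z_3\}^\sim z_3^{-1}=[X,r^g_{12}].
$$
So the first of the three summands in \eqref{generalJac}, without the factor $x_1y_2z_3$, is
\begin{equation}\label{summand}
\Big(\big[\tilde r_{13}^{\tilde\sigma(g,z)},r_{12}^g\big]+\big[r_{12}^g,\tilde r_{23}^{\tilde\sigma(y,z)}\big]\Big)\Big|_{g\leftarrow\sigma(x,y)} .
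\end{equation}
For points $g,h$, we move the conjugations to the indices which are not shared and use \eqref{cartan}:
\begin{align*}
[\tilde r_{13}^h,r_{12}^g]&=g_2^{-1}h_3^{-1}[\tilde r_{13},r_{12}]\,h_3g_2=\phi^{[1,g^{-1},h^{-1}]},\\
[r_{12}^g,\tilde r_{23}^h]&=g_1h_3^{-1}[r_{12},\tilde r_{23}]\,h_3g_1^{-1}=\phi^{[g,1,h^{-1}]}=\phi^{[1,g^{-1},(gh)^{-1}]} .
\end{align*}
Since $\tilde\sigma(g,z)+g\,\tilde\sigma(y,z)=\tilde\sigma(gy,z)$, the expression \eqref{summand} equals $\phi^{\tau_0(x,y,z)}$. Taking the cyclic sum gives \eqref{mainformula}. The last claim follows from Lemma~\ref{reduced}.
\end{proof}

\subsection{The quasi-Poisson case}

Let $A$ and $B$ be ungraded and $n=m=0$. The algebra $A_B$ has the conjugation coaction $f\mapsto f^\ell\otimes f^r\in A_B\otimes B$, given by $x_b\mapsto x_{b''}\otimes s(b')b'''$, see \cite[Lemma 3.3]{MT}. We call $\rho$ \emph{quasi-Poisson} if $\tau(x,y,z)=[x-1,y-1,z-1]$ for all points. By Lemma~\ref{reduced}, this is the eight-term condition of \cite[Section 10.2]{MT}.

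\begin{corol}\label{quasi}
For any $\rho$ and any balanced biderivation, the coaction preserves the bracket, extended $B$-bilinearly to $A_B\otimes B$. If $\rho$ is quasi-Poisson, then
$$
\Jac(f,g,h)=\phi(f^r,g^r,h^r)\,f^\ell g^\ell h^\ell\qquad\text{for all }f,g,h\in A_B,
$$
and the bracket is Poisson on the subalgebra of invariants.
\end{corol}

\begin{proof}
Let $\gamma=\id_B$, viewed in the convolution algebra $\Hom(B,B)$. The coaction sends $x_i$ to $\gamma_i^{-1}x_i\gamma_i$. Since $r_{12}$ commutes with $\gamma_1\gamma_2$, it sends $r_{12}^a$ to $(\gamma_1\gamma_2)^{-1}r_{12}^a\gamma_1\gamma_2$. The first claim now follows from \eqref{bracket}.

Both sides of the displayed identity are derivations in each variable, so we check it on generators. Applying a derivation $\xi:B\to\kk$ to the factor $B$ of $\gamma^{-1}x\gamma$ gives $x\xi-\xi x=(x\xi x^{-1}-\xi)x$. Doing so in each of the three indices of $\phi$ gives $\phi^{[x-1,y-1,z-1]}x_1y_2z_3$, which is $\Jac(x_1,y_2,z_3)$ by \eqref{mainformula}. Finally, $\phi$ vanishes when an argument is $1_B$.
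\end{proof}

\subsection{Remarks}

1. A biderivation arising from a trace-like element is nonsingular \cite[Section 7.3]{MT}. So \cite[Theorem 9.1]{MT} does not apply, for example, to $\SL_N$ over $\mathbb Z$ with $N\geq2$ and the form $t_{ij}\bullet t_{kl}=N\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}$ on the matrix entries, whereas Theorem~\ref{main} does. Corollary~\ref{quasi} likewise extends \cite[Theorem 10.1]{MT}; compare Section~10.3 there.

2. Over a field, the loop space homology of an oriented manifold with non-empty boundary, of dimension at least $3$, carries a Gerstenhaber Fox pairing; see \cite{MT2} and \cite[Appendix B.2]{MT}. Theorem~\ref{main} thus gives Gerstenhaber brackets for these manifolds and all pairs $(B,\bullet)$.

\section{Converse statements}\label{converses}

We determine when the Jacobi identity holds if only one of $\rho$ and $\bullet$ is fixed.

\subsection{A family of Fox pairings}\label{family}

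Let $\Gamma$ be a group, let $a=\sum a_\gamma\gamma\in\kk\Gamma$, and let $F$ be the free group on $x,y,z,w$. Take $A=\kk[\Gamma*F]$ and $n=0$. Define $\sigma$ on pairs of these four generators by
$$
\sigma(x,y)=aw,\quad\sigma(y,x)=-s(aw),\quad\sigma(w,z)=a,\quad\sigma(z,w)=-s(a),
$$
all other values being zero. Let $\partial_x,\partial_y,\partial_z,\partial_w$ be the Fox derivatives vanishing on $\Gamma$. Then
$$
\sigma(u,v)=\sum_{i,j\in\{x,y,z,w\}}\partial_i(u)\,\sigma(i,j)\,s(\partial_j(v))
$$
satisfies \eqref{sigma} and so defines a Fox pairing $\rho_a$. We have $\sigma(y,z)=\sigma(z,x)=0$ and $\sigma(\gamma wy,z)=\gamma a$ for $\gamma\in\Gamma$. Hence
\begin{equation}\label{test}
\tau(x,y,z)=\sum_\gamma a_\gamma\,[1,w^{-1}\gamma^{-1},s(\gamma a)].
\end{equation}

\subsection{Fixing the biderivation}

\begin{theor}
A balanced biderivation in $B$ gives a Gerstenhaber bracket for all $A$ and all Fox pairings in $A$ if and only if its Cartan tensor is zero.
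\end{theor}

\begin{proof}
Sufficiency follows from \eqref{mainformula}. For $\rho_a$ with $a=1$, we have $\tau(x,y,z)=[1,w^{-1},1]$. The homomorphism $A_B\to\kk$, $u_b\mapsto\varepsilon(u)\varepsilon(b)$, then carries $\Jac(x_1,y_2,z_3)$ to $\phi$.
\end{proof}

This contains \cite[Theorem 6.2]{MT}, since $\phi=0$ for cocommutative $B$.

\subsection{Fixing the Fox pairing}

In the rest of this section, $\kk$ is a field. A \emph{matrix representation} of $A$ is a graded algebra homomorphism $A\to\Mat_N(C)$, where $N\geq1$ and $C$ is a commutative graded algebra. Let $\NN\subset A$ be the intersection of the kernels of all matrix representations.

\begin{theor}\label{converse}
For a Fox pairing $\rho$ in $A$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] the bracket in $A_B$ is Gerstenhaber for every ungraded $B$ and every balanced biderivation in $B$;
\item[\rm(ii)] it is Gerstenhaber for $B=\kk[\GL_N]$ and $t_{ij}\bullet t_{kl}=\delta_{il}\delta_{jk}$, for all $N$;
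\item[\rm(iii)] the tritensor map of $\rho$ vanishes in $(A/\NN)^{\otimes3}$.
\end{itemize}
If $\NN=0$, then these conditions hold if and only if $\rho$ is Gerstenhaber.
\end{theor}

\begin{proof}
The kernel of $A^{\otimes3}\to(A/\NN)^{\otimes3}$ is an ideal. By Lemma~\ref{reduced}, (iii) says that $\iota\tau$ takes values in it.

(iii)$\Rightarrow$(i). Every $b\in B$ lies in a finite-dimensional subcoalgebra $M$. The symbols $x_c$ with $c\in M$ define a homomorphism $A\to M^*\otimes R$, and $M^*$ embeds in a matrix algebra. Hence $x_b=0$ for $x\in\NN$. Now let $u,v,w\in A$. By \eqref{relations} and the identity $s(x)_b=x_{s(b)}$, every value of $\phi^{\kappa(u\otimes v\otimes w)}$ is a linear combination of products $\varepsilon(v)\,u_b\,w_c$. It is therefore zero if one of $u,v,w$ lies in $\NN$. Thus $\phi^\tau=\phi^{\kappa\iota\tau}=0$.

(i)$\Rightarrow$(ii) is obvious.

(ii)$\Rightarrow$(iii). Let $B=\kk[\GL_N]$. A matrix representation $f:A\to\Mat_N(C)$ is an invertible matrix over the commutative convolution algebra of graded maps $A\to C$. It thus defines a homomorphism from $B$ to this algebra, that is, a pairing $A\otimes B\to C$. The pairing satisfies \eqref{relations}: the first relation compares two algebra homomorphisms on $B$, which agree on the $t_{ij}$. So $f$ is induced by a homomorphism $A_B\to C$.

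Evaluation on the $t_{ij}$ turns elements of $\HH_{123}$ into operators on $V^{\otimes3}$, where $V=\kk^N$. The element $r_{12}$ becomes the flip of the first two factors, and $\phi$ becomes $\varsigma-\varsigma^{-1}$, where $\varsigma(v_1\otimes v_2\otimes v_3)=v_3\otimes v_1\otimes v_2$. Hence, for points $a,b,c$, the element $\phi^{[a,b,c]}$ becomes
\begin{equation}\label{twoterms}
\varsigma\cdot\iota[a,b,c]\;-\;\varsigma^{-1}\cdot(ca^{-1}\otimes ab^{-1}\otimes bc^{-1}).
\end{equation}
Take three matrix representations $f_i$, on spaces $V_i$ and over algebras $C_i$. Let $f$ be their direct sum over $C_1\otimes C_2\otimes C_3$. The two terms of \eqref{twoterms} send $V_1\otimes V_2\otimes V_3$ into different summands of $V^{\otimes3}$. So $\phi^\tau=0$ implies $(f_1\otimes f_2\otimes f_3)\iota\tau=0$. Linear forms factoring through matrix representations separate the elements of $A/\NN$, and so their triple products separate those of $(A/\NN)^{\otimes3}$. This proves (iii).
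\end{proof}

\subsection{Examples}

1. We have $\NN=0$ for group algebras of residually finite groups and for free associative algebras. We also have $\NN=0$ if $A$ is non-negatively graded, with $A^0=\kk$ and all $A^k$ finite-dimensional. Indeed, order a homogeneous basis $v_1,\dots,v_N$ of $A/A^{>k}$ by degree. Left multiplication by $a\in A$ has a lower triangular matrix $(a_{ij})$. Take free graded-commuting variables $\theta_l$ of degree $|v_{l+1}|-|v_l|$. Then $a\mapsto(a_{ij}\theta_{i-1}\cdots\theta_j)$ is a matrix representation with kernel $A^{>k}$.

2. The ideal $\NN$ cannot be omitted from (iii). In Section~\ref{family}, let $\Gamma$ be a finitely generated infinite simple group \cite{Hi}, and let $a=\gamma-1$ with $\gamma\neq1$. Finitely generated linear groups over commutative rings are residually finite (Malcev), so that every matrix representation is trivial on $\Gamma$. Hence $\rho_a$ takes values in $\NN$, and the bracket in $A_B$ is zero for every ungraded $B$. But $\rho_a$ is not Gerstenhaber: by \eqref{test},
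$$
\tau(x,y,z)=[1,w^{-1}\gamma^{-1},\gamma^{-2}-\gamma^{-1}]-[1,w^{-1},\gamma^{-1}-1],
$$
and the classes $[1,u,v]$ with $u,v\in\Gamma*F$ form a basis of $\TT$.

\section{Non-reducible double brackets}\label{double}

We return to an arbitrary ring $\kk$. In this section $B$ is ungraded and $m=0$. For a commutative algebra $C$, we write $\G(C)\subset\Hom(B,C)$ for the group of algebra homomorphisms $B\to C$.

\subsection{The bracket of a trace-like element}

Let $I=\ker\varepsilon\subset B$, and let $\g=(I/I^2)^*\subset B^*$ be the module of derivations $B\to\kk$. An element $t\in B$ is \emph{trace-like} if $t'\otimes t''=t''\otimes t'$ and the map
$$
\g\longrightarrow I/I^2,\qquad \xi\longmapsto\xi(t')\big(t''-\varepsilon(t'')\big)
$$
is bijective. Fix such a $t$. For $X\in\Hom(B,C)$, write $t(X)=X(t)$; this is a trace on the convolution algebra. The bijection above is given by a finite sum, so that $I/I^2$ and $\g$ are finitely generated projective by the dual basis lemma. The form $t(\xi\eta)$ on $\g$ is nonsingular, and its inverse $\sum e_i\otimes e^i\in\g\otimes\g$ is the biderivation $\bullet_t$ of \cite{MT}. The formula
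$$
\pi(X)=\sum_i t(Xe^i)\,e_i
$$
defines the orthogonal projection of $\Hom(B,C)$ onto the module $\g\otimes C$ of $C$-valued derivations. It commutes with conjugation by $\G(C)$. All this applies to $\HH_1=\Hom(B,\HH_\emptyset)$, in which points give elements of $\G(\HH_\emptyset)$. We drop the index when only one is present.

Given a double bracket of degree $n$ in $A$ and $\xi\in\g$, set
$$
\omega(x,y)=\dbl{x}{y}(x\otimes y)^{-1},\qquad W(x,y;\xi)=(q\xi p)\big|_{p\otimes q\leftarrow\omega(x,y)} .
$$
The axioms give $\omega(xw,y)=\omega(x,y)+(1\otimes x)\omega(w,y)(x^{-1}\otimes1)$ and $\omega(y,x)=-\nu\,\omega(x,y)^\circ$. Hence
\begin{align}
\label{W1}W(xw,y;\xi)&=W(x,y;\xi)+x\,W(w,y;\xi)\,x^{-1},\\
\label{W2}(p\xi q)\big|_{p\otimes q\leftarrow\omega(x,y)}&=-\nu\,W(y,x;\xi).
\end{align}
Consider
\begin{equation}\label{Omega}
\Omega_{12}(x,y)=\sum_{i,j}t(pe^iqe^j)\big|_{p\otimes q\leftarrow\omega(x,y)}\,(e_i)_1(e_j)_2=\sum_j\big(\pi W(x,y;e^j)\big)_1(e_j)_2 .
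\end{equation}
Condition (a) of Lemma~\ref{general} is clear, (b) follows from \eqref{W1}, and (c) from the trace property. We obtain a bracket of degree $n$ in $A_B$. It is the bracket of \cite[Appendix B.2]{MT}, because the operation $b\curlyvee c=(b'\bullet_tc'')\,b''s(c')$ used there satisfies $x_{b\curlyvee c}=\sum_i(e_ix)(b)\,(x^{-1}e^i)(c)$.

\subsection{Adapted double brackets}

We say that the double bracket is \emph{adapted to $t$} if
\begin{equation}\label{adapt}
t\big(a\xi b\eta c\cdot(1-\pi)W(x,y;\zeta)\big)=0
\end{equation}
for all points $a,b,c,x,y$ and all $\xi,\eta,\zeta\in\g$.

Reducible double brackets are adapted to every $t$: by \eqref{foxdouble2}, $W(x,y;\zeta)$ is obtained by substitution from $g\zeta g^{-1}$, which is fixed by $\pi$. For another example, let $A$ be ungraded, let $2$ be invertible, and let $t$ be the matrix trace on an orthogonal or symplectic group. Assume the condition $(s\otimes s)\dbl{x}{y}=\dbl{s(x)}{s(y)}^\circ$ of \cite{OS}. It says that $\omega(x,y)$ is invariant under $p\otimes q\mapsto q^{-1}\otimes p^{-1}$. Then the matrix of $W(x,y;\zeta)$ is skew-adjoint, the matrix of $(1-\pi)W(x,y;\zeta)$ is zero, and \eqref{adapt} holds.

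\begin{theor}\label{adapted}
A Gerstenhaber double bracket adapted to $t$ induces a Gerstenhaber bracket in $A_B$.
\end{theor}

\begin{proof}
The element $\Jac(x_1,y_2,z_3)(x_1y_2z_3)^{-1}$ given by \eqref{generalJac} is a derivation in each index. So it suffices to contract it with $\xi,\eta,\zeta\in\g$ in the indices $1,2,3$, using the form $t(\xi\eta)$. Cyclic sums now permute the pairs $(x,\xi)$, $(y,\eta)$, $(z,\zeta)$, and the substitution $p\otimes q\leftarrow\omega(x,y)$ is understood throughout.

The contraction of $\Omega_{12}(x,y)$ is $t(p\xi q\eta)$. The contraction of $\{-,z_3\}^\sim z_3^{-1}$ with $\zeta$ is a derivation, which by \eqref{Omega} sends a point $g$ to $\pi\tilde W(g,z;\zeta)\cdot g$. So the first summand of \eqref{generalJac} contracts to
\begin{align*}
E={}&t\big(\pi\tilde W(p,z;\zeta)\cdot p\xi q\eta\big)+t\big(p\xi\cdot\pi\tilde W(q,z;\zeta)\cdot q\eta\big)\\
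&+t\big(\big[\pi(p\xi q),\,\pi\tilde W(y,z;\zeta)\big]\,\eta\big).
\end{align*}
By \eqref{adapt} and the trace property, all projections $\pi$ may be erased. In the last term, erase first the one in $\pi(p\xi q)$, using \eqref{W2} and the fact that $\pi\tilde W$ is a combination of elements of $\g$, and then the other one. By \eqref{W1}, we get $E=E_++E_-$ with
\begin{align*}
E_+(x,y,z;\xi,\eta,\zeta)&=t\big(p\xi\,\tilde W(qy,z;\zeta)\,q\eta\big),\\
E_-(x,y,z;\xi,\eta,\zeta)&=t\big(\tilde W(p,z;\zeta)\,p\xi q\eta\big)-t\big(\tilde W(y,z;\zeta)\,p\xi q\eta\big).
\end{align*}
We have $\digamma(x,y,z)(x\otimes y\otimes z)^{-1}=(p\otimes uq\otimes v)|_{u\otimes v\leftarrow\tilde\omega(qy,z)}$. Therefore $E_+$ is the result of substituting this tensor for $a\otimes b\otimes c$ in $t(a\xi c\zeta b\eta)$. The latter is invariant under simultaneous cyclic permutations of $(a,b,c)$ and $(\xi,\eta,\zeta)$. Thus
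\begin{equation}\label{Eplus}
\cyc E_+=t(a\xi c\zeta b\eta)\big|_{a\otimes b\otimes c\,\leftarrow\,\tri{x}{y}{z}(x\otimes y\otimes z)^{-1}}=0 .
\end{equation}
Next, the antisymmetry of $\omega$ and \eqref{W1} give
\begin{align*}
-\nu E_+(y,x,z;\eta,\xi,\zeta)&=t\big(q\eta\,\tilde W(px,z;\zeta)\,p\xi\big)\\
&=t\big(\tilde W(p,z;\zeta)\,p\xi q\eta\big)+t\big(W(x,y;\eta)\,\tilde W(x,z;\zeta)\,\xi\big).
\end{align*}
By \eqref{W2} and (R2), the second term of $E_-$, with its sign, is $t\big(W(y,z;\zeta)\tilde W(y,x;\xi)\eta\big)$. This is a cyclic permutation of the last term above. Hence $\cyc E_-=-\nu\cyc E_+(y,x,z;\eta,\xi,\zeta)$, which is zero by \eqref{Eplus}.
\end{proof}

\subsection{The classification}

\begin{theor}\label{classification}
For a trace-like element $t\in B$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] every Gerstenhaber double bracket, in every cocommutative graded Hopf algebra $A$, induces a Gerstenhaber bracket in $A_B$;
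\item[\rm(ii)] for every commutative algebra $C$, all $a,b,c,u,v\in\G(C)$ and all $\xi,\eta,\zeta\in\g$,
\begin{equation}\label{star}
t\big(a\xi b\eta c\cdot(1-\pi)(u\zeta v)\big)=0 .
\end{equation}
\end{itemize}
\end{theor}

\begin{proof}
If (ii) holds, then every double bracket is adapted to $t$, and (i) follows from Theorem~\ref{adapted}.

For the converse, let $A$ be the ungraded Hopf algebra freely generated by primitive elements $x,y,z,x^*,y^*$ and invertible group-like elements $a,b,c,u,v$. As an algebra, $A$ is also freely generated by the same elements with $z$ replaced by $z_0=z-axbyc$. Define a double bracket of degree $0$ on these new generators by
$$
\dbl{x^*}{x}=1\otimes1,\qquad\dbl{y^*}{y}=u\otimes v
$$
and antisymmetry, all other values being zero. The tensor factors of these values have zero double bracket with everything. So the triple bracket vanishes on generators, and hence everywhere, being a derivation in each argument \cite[Section 2.3]{VdB}. The Leibniz rule gives
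$$
\dbl{x^*}{z}=a\otimes byc,\qquad\dbl{y^*}{z}=axbu\otimes vc .
$$
We now view elements of $A$ in $\Hom(B,A_B)$. A primitive element $f$ lies in $\g\otimes A_B$, and we set $f^\xi=t(f\xi)\in A_B$. Since $\omega(1,-)=\omega(-,1)=0$, formula \eqref{Omega} gives, for primitive $f$ and $h$,
\begin{equation}\label{primitive}
\{f^\xi,h^\eta\}=t(p\xi q\eta)\big|_{p\otimes q\leftarrow\dbl{f}{h}} .
\end{equation}
Thus $\{(x^*)^\xi,-\}$ sends $x$ to $\xi$ and $y$ to $0$, while $\{(y^*)^\zeta,-\}$ sends $x$ to $0$ and $y$ to $\pi(u\zeta v)$. Both derivations annihilate $a,b,c,u,v$, and $\{(x^*)^\xi,(y^*)^\zeta\}=0$. By (i), they commute. On the other hand,
\begin{align*}
\{(x^*)^\xi,\{(y^*)^\zeta,z^\eta\}\}&=\{(x^*)^\xi,t(axbu\zeta vc\eta)\}=t(a\xi b\cdot u\zeta v\cdot c\eta),\\
\{(y^*)^\zeta,\{(x^*)^\xi,z^\eta\}\}&=\{(y^*)^\zeta,t(a\xi byc\eta)\}=t(a\xi b\cdot\pi(u\zeta v)\cdot c\eta).
\end{align*}
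So $t\big(c\eta a\xi b\cdot(1-\pi)(u\zeta v)\big)=0$ in $A_B$. Sending the primitive generators to $0$ and $a,b,c,u,v$ to arbitrary elements of $\G(C)$ defines a homomorphism $A_B\to C$, and (ii) follows.
\end{proof}

\subsection{Connected algebraic groups}

For $\xi,\eta\in\g$, set $\xi*\eta=\pi(\xi\eta)$. Clearly $[\xi,\eta]=\xi*\eta-\eta*\xi$.

\begin{corol}
Let $\kk$ be an algebraically closed field of characteristic zero, let $\G$ be a connected affine algebraic group, and let $t\in\kk[\G]$ be trace-like.
\begin{itemize}
\item[\rm(1)] The conditions of Theorem~\ref{classification} hold if and only if $*$ is associative and $\pi(\xi_1\cdots\xi_k)=\xi_1*\cdots*\xi_k$ for all $k\geq1$ and all $\xi_i\in\g$.
\item[\rm(2)] Let $\G$ be reductive. Write $t=c_0+\sum c_i\chi_i$, where $c_i\neq0$ and the $\chi_i$ are the characters of distinct non-trivial irreducible representations $V_i$. The conditions hold if and only if $\g\to\bigoplus\End(V_i)$ is bijective. In particular, they never hold for a non-trivial semisimple group.
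\end{itemize}
\end{corol}

\begin{proof}
For fixed $\xi,\eta,\zeta$, condition \eqref{star} is the vanishing of an element of $B^{\otimes5}$. The products of elements of $\g$, including the empty one, separate the elements of $B$. So we may let $a,b,c,u,v$ run over such products. Let $J\subset B^*$ be the span of the non-empty products. Since $t(\xi\cdot(1-\pi)Y)=0$ always holds for $\xi\in\g$, condition \eqref{star} becomes
\begin{equation}\label{JJ}
t(XY)=t(X\pi(Y))\qquad\text{for all }X,Y\in J .
\end{equation}
If \eqref{JJ} holds, then $t(\xi XY)=t(\xi\,\pi(X)\pi(Y))$ for all $\xi\in\g$, by the trace property. This means that $\pi(XY)=\pi(X)*\pi(Y)$ on $J$, which is the condition in (1). Conversely, under this condition, $t(\xi XY)=t\big(\xi(\pi(X)*\pi(Y))\big)$ depends on $Y$ only through $\pi(Y)$, and \eqref{JJ} follows.

For (2), set $E=\bigoplus\End(V_i)$. The algebra generated by $\g$ and $1$ maps onto $E$ by the density theorem. The image of $J$ is an ideal with non-zero component in every factor, so it is $E$. On $J$, the form $t(XY)$ is the pull-back of the nondegenerate form $\sum c_i\operatorname{tr}_{V_i}(XY)$ on $E$. Hence \eqref{JJ} says that $Y$ and $\pi(Y)$ have the same image in $E$ for all $Y\in J$, that is, that $\g\to E$ is onto. This map is injective because $t$ is trace-like. Finally, a non-zero $E$ has a non-zero center.
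\end{proof}

\subsection{Example}

Let $\kk$ be a field of characteristic different from $2$, and let $A=\kk\langle x,y\rangle$ with $x,y$ primitive. The formulas
$$
\dbl{x}{x}=x\otimes1-1\otimes x,\qquad\dbl{x}{y}=y\otimes1,\qquad\dbl{y}{y}=0
$$
define a Poisson double bracket. It is the linear double bracket, in the sense of \cite{PW}, of the associative algebra spanned by the matrix units $E_{11}$ and $E_{12}$. Take $\G=\SL_2$ with the matrix trace, so that $\pi(\xi\eta)=\frac12[\xi,\eta]$. By \eqref{primitive},
$$
\{x^\xi,x^\eta\}=x^{[\xi,\eta]},\qquad\{x^\xi,y^\eta\}=\tfrac12\,y^{[\xi,\eta]},
$$
and therefore
$$
\Jac(x^\xi,x^\eta,y^\zeta)=\big(\tfrac12-\tfrac14\big)\,y^{[[\xi,\eta],\zeta]} .
$$
This is not identically zero on $\mathfrak{sl}_2\times\mathfrak{sl}_2$. So the question of \cite[Appendix B.2]{MT} has a negative answer already for a free algebra with its standard Hopf structure.

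\end{document}
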